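\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\ass}[1]{\stackrel{#1}{\longleftrightarrow}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\dord}{dord}

\begin{document}

\title{Complete integrability of Lenard-Magri hierarchies\\ for non-local Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
De Sole and Kac showed that two orthogonality conditions make the Lenard-Magri scheme of a compatible pair of non-local Poisson structures run indefinitely. We prove that under the same conditions the scheme can always be continued by commuting flows. We then prove that the hierarchy extends to a completely integrable system, up to the corrections caused by non-locality. For one unknown function no further hypothesis is needed. For several, we treat the schemes starting from zero with coprime denominators, under a rank condition which is also necessary for our main theorem, and we show that the statement fails for general schemes.
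\end{abstract}

\noindent
\emph{Keywords and phrases:} non-local Poisson structure, Lenard-Magri scheme, completely integrable system, rational matrix pseudodifferential operator.

\section{Introduction}

Let $\mc V$ be a field of differential functions in $u_1,\dots,u_\ell$. Elements of $\mc V^\ell$ serve both as evolutionary vector fields and as variational $1$-forms, paired by $(P|\xi)=\tint P\cdot\xi\in\mc V/\partial\mc V$. Let $H=AB^{-1}$ and $K=CD^{-1}$ be compatible non-local Poisson structures. One writes $\xi\ass{H}P$ if $\xi=BF$ and $P=AF$ for some $F\in\mc V^\ell$, and similarly for $K$. A \emph{Lenard-Magri sequence} \cite{Mag78,DSK13} is a solution of
\begin{equation}\label{eq:LM}
\xi_{n-1}\ass{H}P_n\ass{K}\xi_n\,,\qquad n\geq0\,.
\end{equation}

The basic result on such sequences is due to De Sole and Kac \cite[Thm.~7.15, Cor.~7.16]{DSK13}. Suppose that \eqref{eq:LM} has been solved for $n\leq N$, with $\xi_{-1}$ and $\xi_0$ closed, and that the spans $\Xi_0$ and $\Pi_0$ of these finitely many $\xi_n$ and $P_n$ satisfy the \emph{orthogonality conditions}
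\begin{equation}\label{eq:orth}
\Xi_0^\perp\subset\im C\,,\qquad \Pi_0^\perp\subset\im B\,.
\end{equation}
Then the sequence continues indefinitely, all $\xi_n$ are closed, $(P_m|\xi_n)=0$, and $[P_m,P_n]\in\Ker B^*\cap\Ker D^*$.

Two questions were left open there. The first is the commutativity of the flows when $\Ker B^*\cap\Ker D^*\neq0$. It fails for some sequences, see \cite[Rem.~7.22]{DSK13}. The second concerns \emph{complete integrability}, the analogue of Liouville's condition proposed in \cite[Def.~7.11]{DSK13}. If $K=CD^{-1}$ is a minimal fractional decomposition, a completely integrable system for $K$ is a pair $\widehat\Xi=DU$, $\widehat\Pi=CU$, for a subspace $U\subset\mc V^\ell$, such that
\begin{equation}\label{eq:complete}
\widehat\Xi\text{ consists of closed forms},\quad
[\widehat\Pi,\widehat\Pi]=0\,,\quad
\widehat\Xi^\perp=\widehat\Pi\,,\quad
\widehat\Pi^\perp=\widehat\Xi\,.
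\end{equation}
This asks for more than a maximal family of integrals in involution. The complements are taken among \emph{all} vector fields and \emph{all} forms, so a vector field preserving the integrals is required to be Hamiltonian. In the present paper we address both questions.

Our first result is Theorem \ref{thm:comm}. It says that under \eqref{eq:orth} the continuation can always be chosen so that $[P_m,P_n]=0$ for all $m,n\geq N$. Thus the hypothesis $\Ker B^*\cap\Ker D^*=0$ of \cite[Cor.~7.16]{DSK13} is not needed to obtain a compatible hierarchy.

Our main result is Theorem \ref{thm:main}. Let $\Xi$ and $\Pi$ be the spans of all the $\xi_n$ and all the $P_n$; several sequences at once are allowed. Assume that either $\ell=1$ and $H$, $K$ are not proportional, or $\xi_{-1}=0$ and $\Ker B^*\cap\Ker D^*=0$. Then \emph{every form in $\Pi^\perp$ is closed if and only if no non-zero differential operator annihilates $\Pi$}. In that case every vector field in $\Xi^\perp$ is Hamiltonian. For $\ell=1$ the condition just says that $\dim\Pi=\infty$.

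It follows (Corollary \ref{cor:complete}) that, for local $K$, \emph{every} maximal involutive extension of the hierarchy is a completely integrable system. The same holds when $\dim\Ker D^*=\deg D$, as in all the examples of \cite{DSK13}, except that the flows commute only modulo the finite dimensional space $\Ker D^*$. This exception cannot be avoided. For hierarchies of growing order with non-degenerate leading coefficients, finitely many Lenard-Magri sequences suffice for the extension. If moreover $\ell=1$ and the orders of $H$ and $K$ differ by $2$, only finitely many flows have to be added (Proposition \ref{prop:finite}).

One would like to prove complete integrability under the hypotheses of \cite[Cor.~7.16]{DSK13} alone, for every $\ell$. This is false. In Proposition \ref{prop:counter} we give a sequence with $\ell=2$ and $\xi_{-1}\neq0$ which satisfies all our other assumptions and lies in no completely integrable system. We do not decide whether the assumption $\Ker B^*\cap\Ker D^*=0$ is needed in Theorem \ref{thm:main} when $\ell>1$.

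Let us compare these results with earlier work. The solvability of \eqref{eq:LM} was also studied in \cite{BDSK09,Wan09,DSKT14,DSKV14}. Commutativity of the flows generated by a weakly non-local recursion operator was proved, under various assumptions, by Sergyeyev \cite{Ser05} and, for $\ell=1$, by Carpentier \cite{Car17}. Our Lemma \ref{lem:hankel} is a matrix version of a result of Carpentier. The new point in Theorem \ref{thm:comm} is that \eqref{eq:orth} forces $HK^{-1}$ to be such an operator, and that it singles out solutions of \eqref{eq:LM}. Property \eqref{eq:complete} is stated for KdV in \cite[Ex.~7.14]{DSK13}. Completeness of the conservation laws of certain hierarchies of hydrodynamic type is proved in \cite[Sec.~3.6.5]{DZ01}. We know of no earlier general criterion for \eqref{eq:complete}.

All fields have characteristic zero, and vector spaces are over the field $\mc C\subset\mc V$ of constants. We work over a field $\mc V$, as is done in the applications in \cite{DSK13}; for domains see Remark \ref{rem:domain}.

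\section{Matrix differential operators}

\subsection{Notation}

By an operator we mean a matrix over $\mc V((\partial^{-1}))$. We write $|Z|$ for its order, $Z^*$ for its adjoint, and $O(\partial^c)$ for an operator of order at most $c$. A square operator is \emph{non-degenerate} if it is invertible, and then $\deg Z$ is the degree of its Dieudonn\'e determinant. Kernels and images of differential operators are taken in $\mc V^\ell$.

We use the following facts \cite{CDSK14,CDSK15}. The degree is additive, and $\deg Z^*=\deg Z$. A non-degenerate differential operator $Z$ has $\dim\Ker Z\leq\deg Z$, and $Z^{-1}$ is a differential operator if $\deg Z=0$. A degenerate one satisfies $EZ=0$ for some non-zero row $E$ of differential operators. Finitely many rational operators have a common left denominator. One-sided ideals of $\Mat_{\ell\times\ell}\mc V[\partial]$ are principal.

If $Z=Z_1Z_2$ is a product of non-degenerate differential operators and $\dim\Ker Z=\deg Z$, a count of dimensions gives
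\begin{equation}\label{eq:factor}
\dim\Ker Z_i=\deg Z_i\quad(i=1,2)\,,\qquad Z_2(\Ker Z)=\Ker Z_1\,.
\end{equation}

We denote by $D_F$ the Frechet derivative of $F$, so that $|D_F|$ is the differential order $\dord F$. We denote by $X_Q$ the derivation $F\mapsto D_FQ$; it acts on operators coefficientwise. The Lie bracket is $[P,Q]=D_QP-D_PQ$. We put $d\xi=D_\xi-D_\xi^*$, and $\xi$ is \emph{closed} if $d\xi=0$. For a differential operator $Z$ the Leibniz rule gives
\begin{equation}\label{eq:lin}
D_{ZF}=ZD_F+O(\partial^c)\,,\qquad\text{with $c$ independent of }F\,.
\end{equation}

\subsection{The orthogonality conditions}

\begin{lemma}\label{lem:divide}
Let $B,Z$ be $\ell\times\ell$ differential operators, with $B$ non-degenerate. If $ZF\in\im B$ for every vector $F$ of differential polynomials, then $B^{-1}Z$ is a differential operator.
\end{lemma}
\begin{proof}
Write $B^{-1}Z=X+Y$, with $X$ differential and $|Y|<0$. Suppose that the $j$-th column of $Y$ is non-zero, with leading term $y\partial^{-k}$. Let $F$ have $j$-th entry $(u_1^{(n)})^2$ and all other entries zero. By assumption $(Z-BX)F=BG$ for some $G$. By \eqref{eq:lin}, $D_G=YD_F+O(\partial^c)$ with $c$ independent of $n$. For large $n$ this gives $\dord G=n-k$ and $\partial G/\partial u_1^{(n-k)}=2u_1^{(n)}y$. The latter depends on $u_1^{(n)}$, a contradiction.
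\end{proof}

\begin{lemma}\label{lem:theta}
Let $q_1,\dots,q_w$ be a basis of a subspace $W\subset\mc V^\ell$, and let
$$
\Gamma=\big\{(P,\varphi)\in\mc V^\ell\oplus\mc V^w\,\big|\,q_i\cdot P=\partial\varphi_i\text{ for all }i\big\}\,.
$$
There exist a non-degenerate differential operator $\Theta$ of degree $w$ and rows of differential operators $\beta_i$, with $q_i^T\Theta=\partial\circ\beta_i$, such that
$$
F\mapsto(\Theta F,\beta_1F,\dots,\beta_wF)
$$
is a bijection $\mc V^\ell\to\Gamma$ whose inverse is given by a differential operator. In particular, $\im\Theta=W^\perp$, $\dim\Ker\Theta=w$ and $\Ker\Theta^*=W$.
\end{lemma}
\begin{proof}
The last sentence follows from the rest, because $\Theta^*q_i=0$ and $\dim\Ker\Theta^*\leq w$.

If $w=1$, we may assume that the first entry of $q_1$ is non-zero. We take $F=(\varphi_1,P_2,\dots,P_\ell)$ and solve $q_1\cdot P=\partial\varphi_1$ for the first entry of $P$.

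In general, let $\Theta_1$ correspond to $q_1,\dots,q_{w-1}$, and put $P=\Theta_1G$. We have $q_w^T\Theta_1=q^T+\partial\circ\gamma$, where $\gamma$ is a row of differential operators and $q=\Theta_1^*q_w\neq0$. The last equation of $\Gamma$ becomes $q\cdot G=\partial(\varphi_w-\gamma G)$. The case $w=1$ applied to $q$ gives an operator $\Theta_2$, and we take $\Theta=\Theta_1\Theta_2$.
\end{proof}

We call a non-degenerate differential operator $Z$ \emph{strongly non-degenerate} if $\dim\Ker Z^*=\deg Z$ (cf.\ \cite{Car17}).

\begin{lemma}\label{lem:strong}
Let $B$ and $D$ be $\ell\times\ell$ differential operators.
\begin{enumerate}[(a)]
\item If $W^\perp\subset\im B$ for a finite dimensional $W$, then $B$ is strongly non-degenerate, and $\Theta=BX$ for a differential operator $X$.
\item If $B$ is strongly non-degenerate, then $\im B=(\Ker B^*)^\perp$.
\item If $B$ is strongly non-degenerate and $\Ker B^*\cap\Ker D^*=0$, then $BV_1+DV_2=1$ for some differential operators $V_1,V_2$.
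\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $EB=0$, then $E$ annihilates $\im\Theta$, so $E=0$. Hence $B$ is non-degenerate, and $\Theta=BX$ by Lemma \ref{lem:divide}. Now apply \eqref{eq:factor} to $\Theta^*=X^*B^*$.

(b) Take $W=\Ker B^*$. Then $\im B\subset W^\perp=\im\Theta$, so $B=\Theta Z$ for a differential operator $Z$ of degree $0$. Hence $\im B=\im\Theta$.

(c) Let $E$ generate the right ideal generated by $B$ and $D$. Then $E^*$ is a right factor of both $B^*$ and $D^*$. By \eqref{eq:factor}, $\deg E=\dim\Ker E^*=0$.
\end{proof}

\begin{remark}\label{rem:domain}
If \eqref{eq:orth} holds over an algebra of differential functions which is a domain, it holds over its field of fractions. Indeed, choose $f\neq0$ such that $\Theta\circ f$ and the $\beta_i\circ f$ have coefficients in the domain, and repeat the proof of Lemma \ref{lem:strong}(a) with $\Theta\circ f$.
\end{remark}

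\section{Lenard-Magri families}

From now on $H=AB^{-1}$ and $K=CD^{-1}$ are compatible non-local Poisson structures. The facts stated below for $H$ hold for $K$ as well. By skewadjointness,
\begin{equation}\label{eq:skew}
(P|\eta)=-(Q|\xi)\qquad\text{if }\ \xi\ass{H}P,\ \ \eta\ass{H}Q\,.
\end{equation}
Since $EA=(EH)B$, we also have
\begin{equation}\label{eq:apply}
EP=(EH)\xi\qquad\text{if $\xi\ass{H}P$ and $E$, $EH$ are differential operators.}
\end{equation}
The variational derivative of $(Q|\xi)$ is $D_\xi^*Q+D_Q^*\xi$. Hence
\begin{equation}\label{eq:cartan}
X_Q\xi+D_Q^*\xi=0\qquad\text{if $\xi$ is closed and }(Q|\xi)=0\,.
\end{equation}

By Lemma \ref{lem:strong}(a), conditions \eqref{eq:orth} imply that $K$ is non-degenerate. We then put $R=HK^{-1}$, so that $R^*=K^{-1}H$. The Lie derivatives along $Q\in\mc V^\ell$ are
$$
\mc L_QH=X_Q(H)-D_QH-HD_Q^*\,,\qquad \mc L_QR=X_Q(R)-[D_Q,R]\,.
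$$
They satisfy $\mc L_QH=(\mc L_QR)K+R\,\mc L_QK$.

\begin{lemma}\label{lem:jacobi}
Let $\eta\ass{H}Q$.
\begin{enumerate}[(a)]
\item We have $\mc L_QH=-H\circ d\eta\circ H$.
\item If $\xi\ass{H}P$, the forms $\xi,\eta$ are closed and $(Q|\xi)=0$, then $[Q,P]\in\Ker B^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Props.~6.9 and 6.11]{DSK13}, the Jacobi identity for $H$ gives
$$
A^*\big(X_Q(BG)+D_Q^*BG-d\eta\,AG\big)+B^*\big(X_Q(AG)-D_QAG\big)=0
$$
for all $G\in\mc V^\ell$. Together with \eqref{eq:cartan}, this proves (b). The terms containing $X_QG$ cancel, since $A^*B+B^*A=0$. Hence
$$
A^*\big(X_Q(B)+D_Q^*B-d\eta\circ A\big)+B^*\big(X_Q(A)-D_QA\big)=0\,.
$$
Multiplying by $(B^*)^{-1}$ on the left and by $B^{-1}$ on the right, we get (a).
\end{proof}

In particular, $\mc L_{P_n}H=\mc L_{P_n}K=0$, and hence $\mc L_{P_n}R=0$, for any sequence \eqref{eq:LM} of closed forms.

\begin{definition}\label{def:family}
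A \emph{Lenard-Magri family} is a set of infinite sequences \eqref{eq:LM} such that all their forms are closed and $(\Pi|\Xi)=0$. Here $\Xi$ is the span of all the $\xi_n$, $n\geq-1$, and $\Pi$ is the span of all the $P_n$. The family \emph{satisfies the orthogonality conditions} if \eqref{eq:orth} holds for some finite dimensional subspaces $\Xi_0\subset\Xi$ and $\Pi_0\subset\Pi$.
\end{definition}

Within any one sequence \eqref{eq:LM}, finite or infinite, we have $(P_m|\xi_n)=0$. If $K$ is non-degenerate and $\xi_{-1},\xi_0$ are closed, then all $\xi_n$ are closed \cite[Thm.~7.15(a),(b)]{DSK13}. So the sequence produced by the theorem of De Sole and Kac is a family satisfying the orthogonality conditions.

\begin{lemma}\label{lem:step}
Consider a family satisfying the orthogonality conditions. Each $\eta\in\Pi^\perp$ is $H$-associated to some $Q$, and any such $Q$ lies in $\Xi^\perp$. Each $Q\in\Xi^\perp$ is $K$-associated to some form, and any such form lies in $\Pi^\perp$.
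\end{lemma}
\begin{proof}
Existence follows from \eqref{eq:orth}, and the rest from \eqref{eq:skew}.
\end{proof}

\section{Commutativity of the flows}

\begin{theorem}\label{thm:comm}
Let $\{\xi_n\}_{n=-1}^N$, $\{P_n\}_{n=0}^N$ satisfy \eqref{eq:LM}, with $\xi_{-1}$ and $\xi_0$ closed. Assume that their spans $\Xi_0,\Pi_0$ satisfy \eqref{eq:orth}. Then they extend to an infinite Lenard-Magri sequence such that
$$
[P_m,P_n]=0\qquad\text{for all }m,n\geq N\,.
$$
\end{theorem}

The growth of the differential orders in \cite[Thm.~7.15(c)]{DSK13} holds for every continuation. So, under the hypotheses of \cite[Cor.~7.16]{DSK13}, the equations $\frac{du}{dt_n}=P_n$, $n\geq N$, form a compatible integrable hierarchy, whatever $\Ker B^*\cap\Ker D^*$ is.

\begin{lemma}[cf.\ {\cite[Props.~0.2 and 0.3]{Car17}}]\label{lem:hankel}
Suppose that $R=R_++\sum_{i=1}^wp_i\partial^{-1}\circ q_i^T$, where $R_+$ is a differential operator, $p_i\in\mc V^\ell$, and the $q_i$ are linearly independent closed forms. For $(P,\varphi)\in\Gamma$, put $P^+=R_+P+\sum_ip_i\varphi_i$. If $\mc L_PR=0$, then $[P,P^+]=0$.
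\end{lemma}
\begin{proof}
Since $D_{q_i}$ is selfadjoint, there is a skewsymmetric bidifferential operator $b_i$ with $P\cdot D_{q_i}Y-Y\cdot D_{q_i}P=\partial b_i(P,Y)$. Taking the Frechet derivative of $q_i\cdot P=\partial\varphi_i$, we get
$$
X_P(q_i)^T+q_i^TD_P=\partial\circ\big(D_{\varphi_i}-b_i(P,\cdot)\big)\,.
$$
Write $D_P\circ p_i=D_P(p_i)+M_i\partial$, with $M_i$ a column of differential operators. Then $\mc L_PR=\Lambda+\sum_i[P,p_i]\partial^{-1}\circ q_i^T$, where
$$
\Lambda=X_P(R_+)-[D_P,R_+]+\sum_i\Big(p_i\big(D_{\varphi_i}-b_i(P,\cdot)\big)-M_i\circ q_i^T\Big)
$$
is a differential operator. Hence $\Lambda=0$ and $\sum_i[P,p_i]\partial^{-1}\circ q_i^T=0$. Multiplying the last equation by $\Theta$ gives $\sum_i[P,p_i]\beta_i=0$. On $\Ker\Theta$ the $\beta_i$ take arbitrary constant values, so $[P,p_i]=0$ for all $i$. Expanding $X_PP^+-D_PP^+$, we now obtain
$$
[P,P^+]=\Lambda P+\sum_i\big(p_i\,b_i(P,P)+[P,p_i]\varphi_i\big)=0\,.\qedhere
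$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
Apply Lemma \ref{lem:theta} to $W=\Xi_0$; the forms $q_i$ are closed. By Lemma \ref{lem:strong}(a), $\Theta=CX$, so $\Theta F\ass{K}DXF$ for all $F$. Since $\Theta F\in\Xi_0^\perp$, equation \eqref{eq:skew} gives $DXF\in\Pi_0^\perp\subset\im B$. By Lemma \ref{lem:divide}, $DX=BY$ for a differential operator $Y$. Thus $R\Theta=AY$, and
$$
\Theta F\ass{K}DXF\ass{H}AYF\qquad\text{for all }F\in\mc V^\ell\,.
$$

Express $F$ in terms of the corresponding $(P,\varphi)\in\Gamma$, and eliminate the derivatives of $\varphi_i$ by means of $\partial\varphi_i=q_i\cdot P$. This gives $AYF=R_+P+\sum_ip_i\varphi_i$ for a differential operator $R_+$ and vectors $p_i$. Hence $AY=R_+\Theta+\sum_ip_i\beta_i$, and $R$ has the form required in Lemma \ref{lem:hankel}, with $P^+=AYF$.

Suppose that the sequence has been constructed up to $P_n=CG$, $\xi_n=DG$, where $n\geq N$. Since $P_n\in\Xi_0^\perp$, we have $P_n=\Theta F$ for some $F$, and $XF-G\in\Ker C$. By \eqref{eq:factor}, $\Ker C=X(\Ker\Theta)$, so we can choose $F$ with $XF=G$. Put $P_{n+1}=AYF$. Then $\xi_n\ass{H}P_{n+1}$.

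By \eqref{eq:skew}, $(P_{n+1}|\xi_m)=-(P_{m+1}|\xi_n)$ for $m\leq n$. This is zero for $m<n$, and for $m=n$ it equals its own negative. So $P_{n+1}\in\Xi_0^\perp\subset\im C$, which provides $\xi_{n+1}$.

In the resulting sequence $\mc L_{P_n}R=0$, and $P_{n+1}=P_n^+$ for $n\geq N$. The pairs $(P,\varphi)\in\Gamma$ with $\mc L_PR=0$ form a vector space, so we may polarize Lemma \ref{lem:hankel}. This gives $[P_m,P_{n+1}]=[P_{m+1},P_n]$ for $m,n\geq N$. Hence $[P_m,P_n]$ depends only on $m+n$ in this range. Being skewsymmetric, it is zero.
\end{proof}

\section{Complete integrability}

\subsection{The main theorem}

In this section the decompositions $H=AB^{-1}$ and $K=CD^{-1}$ are minimal. This is no restriction, since passing to minimal decompositions preserves \eqref{eq:LM} and \eqref{eq:orth} and does not enlarge $\Ker B^*\cap\Ker D^*$. By \cite[Prop.~6.8]{DSK13}, the space $\{DG\oplus CG\}$ is then maximal isotropic for the form $\langle\xi\oplus P,\eta\oplus Q\rangle=(P|\eta)+(Q|\xi)$. In particular,
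\begin{equation}\label{eq:kernels}
\Ker C^*=D(\Ker C)\,,\qquad \Ker D^*=C(\Ker D)\,.
\end{equation}

\begin{definition}
A subspace of $\mc V^\ell$ has \emph{full rank} if no non-zero row of differential operators annihilates it.
\end{definition}

By Lemma \ref{lem:theta}, a subspace of full rank is infinite dimensional. For $\ell=1$ the converse holds too.

\begin{theorem}\label{thm:main}
Let $\Xi,\Pi$ be the spans of a Lenard-Magri family satisfying the orthogonality conditions. Assume one of the following:
\begin{enumerate}[(I)]
\item $\ell=1$, and $H,K$ are linearly independent over $\mc C$;
\item $\xi_{-1}=0$ in every sequence of the family, and $\Ker B^*\cap\Ker D^*=0$.
\end{enumerate}
Then all elements of $\Pi^\perp$ are closed if and only if $\Pi$ has full rank. In this case every $Q\in\Xi^\perp$ is $K$-associated to a closed form, and $\mc L_QH=\mc L_QK=0$.
\end{theorem}

If $H$ and $K$ are proportional, a single sequence spans a finite dimensional space. So for $\ell=1$ the theorem applies to every sequence satisfying \eqref{eq:orth} with $\dim\Pi=\infty$, whether or not its differential orders are bounded.

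Call a subspace $U\subset\mc V^\ell$ \emph{involutive} if $(CU|DU)=0$. Call it \emph{stable} if for every $G\in U$ there is $G^+\in U$ with $DG\ass{H}CG^+$. Let $U_0$ be the span of the elements $G$ such that $(CG,DG)=(P_n,\xi_n)$ for some sequence of the family and some $n\geq0$. It is involutive and stable.

\begin{corollary}\label{cor:complete}
Under the hypotheses of Theorem \ref{thm:main}, let $\Pi$ have full rank. Let $U$ be any maximal involutive subspace containing $U_0$, and put $\widehat\Xi=DU$, $\widehat\Pi=CU$.
\begin{enumerate}[(a)]
\item The space $\widehat\Xi$ consists of closed forms, and
$$
\widehat\Xi^\perp=\widehat\Pi\,,\qquad
\widehat\Pi^\perp\cap\im D=\widehat\Xi\,,\qquad
[\widehat\Pi,\widehat\Pi]\subset\Ker D^*\,.
$$
If $D$ is strongly non-degenerate, then $\widehat\Pi^\perp=\widehat\Xi$. In particular, if $K$ is local, then $(\widehat\Xi,\widehat\Pi)$ is a completely integrable system for $K$.
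\item One can choose $U$ to be stable.
\item If $A$ is strongly non-degenerate and $\Ker B^*\cap\Ker D^*=0$, then $(\Xi,\Pi)$ is contained in a completely integrable system for $H$.
\end{enumerate}
\end{corollary}

\begin{proposition}\label{prop:finite}
Under the hypotheses of Theorem \ref{thm:main}, let $H$ and $K$ have non-degenerate leading coefficients, with $r=|H|-|K|>0$. Suppose that, for one sequence of the family, $\dord P_n\to\infty$ and $D_{P_n}$ has non-degenerate leading coefficient for large $n$. Then $\Pi$ has full rank. Moreover, for $U$ as in Corollary \ref{cor:complete}:
\begin{enumerate}[(a)]
\item if $U$ is stable, then $\widehat\Pi$ is spanned by finitely many sequences $CG,CG^+,CG^{++},\dots$;
\item if $\ell=1$ and $r=2$, then $U_0$ has finite codimension in $U$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

The plan is to show that, for $\eta\in\Pi^\perp$, all the products $d\eta\circ R^k$ are differential operators, and that this forces $d\eta=0$. In Lemmas \ref{lem:rigid}--\ref{lem:scalar} the family satisfies the orthogonality conditions and $\Pi$ has full rank. Since $\Pi\subset\im A$, the operator $H$ is then non-degenerate. The first two lemmas use neither (I) nor (II).

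\begin{lemma}\label{lem:rigid}
The span $DU_0$ of the forms $\xi_n$, $n\geq0$, has full rank. If $Q$ is orthogonal to it, then $\mc L_QR=0$.
\end{lemma}
\begin{proof}
Let a row $E$ annihilate $DU_0$. Multiplying it on the left by a non-zero differential operator, we may assume that $EK^{-1}$ is differential. By \eqref{eq:apply}, $EK^{-1}$ annihilates $\Pi$. Hence $E=0$.

Choose a non-degenerate differential operator $E_1$ such that $E_1K^{-1}$ and $E_0=E_1K^{-1}H=E_1R^*$ are differential. By \eqref{eq:apply},
$$
E_1\xi_n=(E_1K^{-1})P_n=E_0\xi_{n-1}\,.
$$
Apply $X_Q$ and use \eqref{eq:cartan}. With $\widetilde E_i=X_Q(E_i)-E_iD_Q^*$, we get $\widetilde E_1\xi_n=\widetilde E_0\xi_{n-1}$ for $n\geq1$.

Let $M$ be a non-degenerate differential operator such that $M\widetilde E_1E_1^{-1}$ is differential. Eliminating $\xi_n$ from the two relations, we see that $M\widetilde E_0-(M\widetilde E_1E_1^{-1})E_0$ annihilates $DU_0$. So it is zero, that is, $\widetilde E_0=\widetilde E_1R^*$. Substituting $E_0=E_1R^*$ and cancelling $E_1$, we obtain $X_Q(R^*)-R^*D_Q^*+D_Q^*R^*=0$. This is the adjoint of the equation $\mc L_QR=0$.
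\end{proof}

Fix $\eta\in\Pi^\perp$. By Lemma \ref{lem:step} there is an infinite sequence
$$
\eta=\eta_0\ass{H}Q_0\ass{K}\eta_1\ass{H}Q_1\ass{K}\cdots\,,\qquad\eta_k\in\Pi^\perp\,,\quad Q_k\in\Xi^\perp\,.
$$
Put $\omega_k=d\eta_k$ and $\omega=\omega_0$. These are skewadjoint \emph{differential} operators.

\begin{lemma}\label{lem:local}
We have $\omega_kH=\omega_{k+1}K$, and hence $\omega_k=\omega R^k$, for all $k\geq0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rigid}, $\mc L_{Q_k}H=R\,\mc L_{Q_k}K$. By Lemma \ref{lem:jacobi}(a), this reads $H\omega_kH=H\omega_{k+1}K$. Now cancel $H$.
\end{proof}

The next argument is related to Sergyeyev's bound on the number of local operators among the higher symplectic structures of a scalar hierarchy \cite{Ser05}.

\begin{lemma}\label{lem:matrix}
If (II) holds, then $\omega=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:strong}(a),(c), $BV_1+DV_2=1$. Therefore $Z_k=\omega_kH=\omega_{k+1}K$ is a differential operator:
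$$
Z_k=Z_k(BV_1+DV_2)=\omega_kAV_1+\omega_{k+1}CV_2\,.
$$
By \eqref{eq:apply}, $\omega_kP_n=Z_k\xi_{n-1}=\omega_{k+1}P_{n-1}$ for $n\geq1$, and $\omega_kP_0=Z_k\xi_{-1}=0$. So $\omega P_n=\omega_nP_0=0$ for all $n$. Since $\Pi$ has full rank, $\omega=0$.
\end{proof}

\begin{lemma}\label{lem:scalar}
If (I) holds, then $\omega=0$.
\end{lemma}
\begin{proof}
Suppose that $\omega\neq0$, and let $r=|R|$. All $\omega R^k$ are non-zero differential operators, so $r\geq0$. We distinguish three cases.

\emph{Case 1: $r=0$.} Let $E$ generate the left ideal of $\mc V[\partial]$ generated by the $\omega_k$. This ideal is stable under right multiplication by $R$. So $f=ERE^{-1}$ is a differential operator of order $0$, that is, $f\in\mc V$. By (I), $f'\neq0$.

Since $\omega$ and $\omega R$ are skewadjoint, $R^*\omega=\omega R$. This says that the skewadjoint operator $g=(E^*)^{-1}\omega E^{-1}$ commutes with $f$. But the leading term $g_0\partial^m$ of $g$ has odd order, so $[g,f]=mg_0f'\partial^{m-1}+\dots\neq0$, a contradiction.

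\emph{Case 2: $r>0$, and all elements of $\Xi$ have differential order at most some $c\geq0$.} The orders of $\mc L_{Q_k}H=-H\omega_kH$ tend to infinity, hence so do those of $D_{Q_k}$. Select $c+2$ indices $k$ for which the $D_{Q_k}$ have distinct positive orders. There are $\lambda_k\in\mc V$, not all zero, such that $\sum_k\lambda_k\partial^jQ_k=0$ for $j=0,\dots,c$. Then $\sum_k\lambda_kX_{Q_k}\xi=0$ for all $\xi\in\Xi$. By \eqref{eq:cartan}, the non-zero operator $\sum_k\lambda_kD_{Q_k}^*$ annihilates $\Xi$. This contradicts Lemma \ref{lem:rigid}.

\emph{Case 3: $r>0$, and the differential orders in $\Xi$ are unbounded.} We use the standard technique of formal symmetries \cite{MSS91}. Put $Q=Q_0$, and consider the derivation $\mc L_QT=X_Q(T)-[D_Q,T]$ of the algebra of pseudodifferential operators. Let $a$ be the leading coefficient of $R$. After adjoining $a^{1/r}$ to $\mc V$, we can form $S=R^{1/r}$. We have
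$$
0=\mc L_QR=\sum_{i=0}^{r-1}S^i(\mc L_QS)S^{r-1-i}\,,
$$
and the leading term shows that $\mc L_QS=0$.

Let $(\xi,P)=(\xi_{n-1},P_n)$ run over the family. All the bounds below are independent of this pair. Since $\mc L_PR=0$, we have $[D_P,R]=O(\partial^r)$. Now if $T=t\partial^m+\dots$, with $m\geq2$, satisfies $[T,R]=O(\partial^r)$, then
\begin{equation}\label{eq:schur}
m\,t\,a'=r\,a\,t'\,,
\end{equation}
so $t$ is a constant multiple of $a^{m/r}$. Subtracting powers of $S$ repeatedly, we get $D_P=\sum_{j\geq2}c_jS^j+O(\partial)$ with constant $c_j$. Hence $\mc L_Q(D_P)$ has bounded order. By \eqref{eq:lin}, so does $D_P-HD_\xi$. Therefore
$$
\mc L_Q(HD_\xi)=(\mc L_QH)D_\xi+H\big(X_Q(D_\xi)+D_\xi D_Q+D_Q^*D_\xi\big)
$$
has bounded order.

The expression in parentheses also has bounded order. To see this, take the Frechet derivative of \eqref{eq:cartan}, using \eqref{eq:lin} and the identity $D_{X_Q\xi}=X_Q(D_\xi)+D_\xi D_Q$. Since $|D_\xi|$ is unbounded, we conclude that $\mc L_QH=0$. Thus $H\omega H=0$, a contradiction.
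\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\Pi$ has full rank, every $\eta\in\Pi^\perp$ is closed by Lemmas \ref{lem:matrix} and \ref{lem:scalar}. By Lemma \ref{lem:step}, each $Q\in\Xi^\perp$ is $K$-associated to such a form. Then $\mc L_QK=0$ by Lemma \ref{lem:jacobi}(a), and $\mc L_QH=0$ by Lemma \ref{lem:rigid}.

Conversely, let a row $E=(E_1,\dots,E_\ell)\neq0$ annihilate $\Pi$. Then $\eta=E^*u_1^{(n)}$ lies in $\Pi^\perp$ for every $n$. By \eqref{eq:lin}, up to terms of bounded order, the $(j,1)$ entry of $d\eta$ is $E_j^*\partial^n$ for $j\neq1$, and $E_1^*\partial^n-(-\partial)^nE_1$ for $j=1$. Hence $d\eta\neq0$ for all large $n$ of a suitable parity.
\end{proof}

\subsection{Maximal involutive extensions}

\begin{proof}[Proof of Corollary \ref{cor:complete}]
(a) We have $\widehat\Xi\subset\widehat\Pi^\perp\subset\Pi^\perp$, so $\widehat\Xi$ consists of closed forms by Theorem \ref{thm:main}. Lemma \ref{lem:jacobi}(b) then gives $[\widehat\Pi,\widehat\Pi]\subset\Ker D^*$.

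The form $\langle G,G'\rangle=(CG|DG')$ is skewsymmetric. By maximality, $U$ therefore contains every $G$ with $\langle G,U\rangle=0$. It follows that
$$
\widehat\Xi^\perp\cap\im C=\widehat\Pi\,,\qquad\widehat\Pi^\perp\cap\im D=\widehat\Xi\,,\qquad\Ker C+\Ker D\subset U\,.
$$
By \eqref{eq:kernels}, $\Ker C^*\subset\widehat\Xi$, so $\widehat\Xi^\perp\subset\im C$ by Lemma \ref{lem:strong}(a),(b). In the same way $\widehat\Pi^\perp\subset\im D$ if $D$ is strongly non-degenerate.

(b) By Zorn's lemma, choose $U\supset U_0$ maximal among the stable involutive subspaces. We show that it is maximal involutive. Let $\langle G_0,U\rangle=0$. Then $DG_0\in\Pi^\perp$, and Lemma \ref{lem:step} gives $G_1,G_2,\dots$ with $DG_k\ass{H}CG_{k+1}$.

By \eqref{eq:skew}, $\langle G_{k+1},G\rangle=\langle G_k,G^+\rangle$ for $G\in U$, so $\langle G_k,U\rangle=0$ for all $k$. Similarly $\langle G_{k+1},G_j\rangle=\langle G_k,G_{j+1}\rangle$, so $\langle G_k,G_j\rangle=0$ by skewsymmetry. Thus $U$ and the $G_k$ span a stable involutive subspace, and $G_0\in U$.

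(c) Take a maximal Lenard-Magri family containing the given one, with spans $\Xi',\Pi'$. They are the images under $B$ and $A$ of one subspace of $\mc V^\ell$. By Lemma \ref{lem:jacobi}(b), $[\Pi',\Pi']\subset\Ker B^*\cap\Ker D^*=0$.

Let $\eta\in\Pi'^\perp$ and $\eta\ass{H}Q$. By Lemma \ref{lem:step}, this pair starts a sequence with forms in $\Pi'^\perp$ and vector fields in $\Xi'^\perp$. Its forms are closed, since $\Pi'^\perp\subset\Pi^\perp$. By maximality it belongs to the family, so $\eta\in\Xi'$ and $Q\in\Pi'$. In particular $\Pi'^\perp=\Xi'$.

Next, $\Ker A^*\subset\Pi'^\perp=\Xi'$, so $\Xi'^\perp\subset\im A$ by Lemma \ref{lem:strong}(b). If $Q=AF\in\Xi'^\perp$, then $BF\in\Pi'^\perp$ by \eqref{eq:skew}. By the previous paragraph, $Q\in\Pi'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
If a row $E$ annihilates the given $P_n$, then $ED_{P_n}$ has bounded order by \eqref{eq:lin}, so $E=0$. Thus $\Pi$ has full rank. Again by \eqref{eq:lin}, there is $c$ such that
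\begin{equation}\label{eq:growth}
D_\eta=K^{-1}D_Q+O(\partial^c)\,,\quad D_{Q^+}=RD_Q+O(\partial^c)\qquad\text{if }Q\ass{K}\eta\ass{H}Q^+\,.
\end{equation}
So there are $n_0\geq0$ and $m_0$ such that, for $n\geq n_0$, the operator $D_{\xi_n}$ has order $m_0+nr$ and non-degenerate leading coefficient.

Let $\widehat\Pi_m$ be the space of elements of $\widehat\Pi$ of differential order at most $m$. For $n_0\leq n\leq n_0+\ell(m+1)$ choose $\lambda_n\in\mc V$, not all zero, with $\sum_n\lambda_n\partial^j\xi_n=0$ for $j=0,\dots,m$. Then $\sum_n\lambda_nD_Q^*\xi_n=0$ for $Q\in\widehat\Pi_m$. By \eqref{eq:cartan}, the operator $Z=\sum_n\lambda_nD_{\xi_n}$ annihilates $\widehat\Pi_m$. Its leading coefficient is non-degenerate, so $\dim\widehat\Pi_m\leq\ell|Z|$. Hence $\dim\widehat\Pi_m$ is finite and grows at most linearly in $m$.

(a) Identify $\widehat\Pi_m/\widehat\Pi_{m-1}$ with the space of coefficients of $\partial^m$ in the corresponding Frechet derivatives. For large $m$, stability and \eqref{eq:growth} show that the leading coefficient of $R$ maps this space injectively into $\widehat\Pi_{m+r}/\widehat\Pi_{m+r-1}$. By the linear bound, these maps are bijective for all $m$ greater than some $m_1$. So $\widehat\Pi$ is spanned by the sequences starting from a basis of $\widehat\Pi_{m_1+r}$ adapted to the filtration.

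(b) Let $Q\in\widehat\Pi$ have differential order $m\geq2$. By Lemmas \ref{lem:jacobi}(a) and \ref{lem:rigid}, $\mc L_QK=0$ and $\mc L_QR=0$. The leading term of the first equation shows that $m$ is odd. The second gives \eqref{eq:schur}, which determines the leading coefficient of $D_Q$ up to a constant factor. Since $r=2$, the differential orders of the $P_n$ run through all large odd integers. Hence $\widehat\Pi=\Pi+\widehat\Pi_m$ for some $m$. The claim follows, because $\Ker C$ is finite dimensional.
\end{proof}

\section{Examples}

\subsection{Liouville and KN type hierarchies}

The integrable scalar hierarchies of \cite[Secs.~8.2--8.4, 9.2, 9.3]{DSK13} are shown there to satisfy \eqref{eq:orth}. In each of them $D$ is strongly non-degenerate: $\Ker D^*$ has basis $\{1\}$, $\{u'\}$, $\{1,u'\}$ or $\{1,u,u^2\}$. So all their maximal involutive extensions satisfy $\widehat\Xi^\perp=\widehat\Pi$ and $\widehat\Pi^\perp=\widehat\Xi$. Those of unbounded differential order have $r=2$, and are therefore completed by finitely many flows.

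Consider in particular the KN type pair
$$
H=u'\partial^{-1}\circ u'+aK\,,\qquad K=\partial^{-1}\circ u'\partial^{-1}\circ u'\partial^{-1}\,.
$$
Here $\Ker D^*$ is a copy of $\mathfrak{sl}_2$, and it is orthogonal to $\im D$. So the bracket in Corollary \ref{cor:complete}(a) cannot be zero. For $a\neq0$, the sequence in \cite[Sec.~9.2]{DSK13} has $P_0=1$, $P_1=u$, $P_2=u^2$. So Theorem \ref{thm:comm} cannot be extended to all $m,n\geq0$.

For $a=0$, the space $\Pi$ is abelian while $\Xi^\perp\supset\mathfrak{sl}_2$, so the hierarchy itself is not complete. But $A=1$ and $\Ker B^*\cap\Ker D^*=0$. By Corollary \ref{cor:complete}(c), the Schwarz KdV equation $u_t=u'''-\frac32(u'')^2/u'$ belongs to a completely integrable system for $H$.

\subsection{NLS type hierarchies}

Let $\mathfrak g$ be a simple Lie algebra, with Cartan subalgebra $\mathfrak h$ and a regular element $s\in\mathfrak h$. The Dirac reduced homogeneous Drinfeld-Sokolov hierarchy \cite[Sec.~4]{DSKV14} has one variable $e_\alpha$ for each root $\alpha$; for $\mathfrak{sl}_2$ it is the NLS hierarchy. Here $K$ is a constant invertible matrix, and
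$$
H=H_1\partial+H_0-\sum_ip(x_i)\partial^{-1}\circ p(x_i)^T\,,\qquad p(a)=\big(\alpha(a)e_\alpha\big)_\alpha\,,
$$
where $H_1$ is a constant invertible matrix, $H_0$ is linear in the $e_\alpha$, and $\{x_i\}$ is an orthonormal basis of $\mathfrak h$.

It is shown there that each $a\in\mathfrak h$ gives a sequence with $\xi_{-1}=0$ and $P_0=p(a)$, and that all these sequences are in involution. For $W=p(\mathfrak h)$ the operator $H\Theta$ is differential, so $W^\perp\subset\im B$ by minimality. Since $C$ is invertible, \eqref{eq:orth} holds. For $a=s$, induction shows that $D_{P_n}$ has leading term $(H_1K^{-1})^nD_{p(s)}\partial^n$, with non-degenerate coefficient. By Corollary \ref{cor:complete} and Proposition \ref{prop:finite}, the hierarchy lies in a completely integrable system for $K$ spanned by finitely many sequences.

\subsection{A hierarchy with no completely integrable extension}

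Let $\ell=2$, with variables $u,v$, and let $\mc V$ contain a quasiconstant $x$ with $x'=1$. Put $h=\partial^3+2x\partial+1$ and $\rho=h\partial$. Consider the scalar matrices $H=h$ and $K=\partial^{-1}$, so that $R=\rho$. They are skewadjoint with quasiconstant coefficients, hence they are compatible Poisson structures \cite[Ex.~4.12]{DSK13}. We have $h\rho^*=\rho h$, and all the operators $h^{-1}\rho^j$ are skewadjoint. Therefore
$$
P_n=\rho^{n+1}\begin{pmatrix}v\\-u\end{pmatrix}\,,\qquad
\xi_n=\partial\rho^{n+1}\begin{pmatrix}v\\-u\end{pmatrix}
$$
is a Lenard-Magri sequence of closed forms.

Here $B=C=1$, so \eqref{eq:orth} holds and $\Ker B^*\cap\Ker D^*=0$. All the hypotheses of \cite[Cor.~7.16]{DSK13} are satisfied, and $\Pi$ has full rank by \eqref{eq:lin}. The only condition of Theorem \ref{thm:main}(II) that fails is $\xi_{-1}=0$.

\begin{proposition}\label{prop:counter}
No pair $(\widehat\Xi,\widehat\Pi)$ with $\Pi\subset\widehat\Pi$ satisfies \eqref{eq:complete}, even if $\widehat\Pi$ is only required to be abelian modulo $\Ker D^*$.
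\end{proposition}
\begin{proof}
We first show that a scalar differential operator $Z$ commuting with $\rho$ is a polynomial in $\rho$. By the recursion used for \eqref{eq:schur}, which now applies in every order, $Z=\sum_{j\leq m}c_j\rho^{j/4}$ with $c_j\in\mc C$ and $c_m\neq0$. Following Dixmier \cite{Dix68}, give $x^i\partial^j$ the weight $2i+j$. This defines a filtration with commutative associated graded algebra. The coefficients of $\rho^{1/4}$ are polynomials in $x$, and its monomials have weight at most $1$. So the part of weight $m$ of $Z$ has symbol $c_m\lambda^m(1+2x\lambda^{-2})^{m/4}$. This is polynomial in $\lambda$ only if $4$ divides $m$. We subtract $c_m\rho^{m/4}$ and conclude by induction.

Now let $\zeta\in\Pi^\perp$ be closed, and put $Y=H\zeta$. By Lemmas \ref{lem:step} and \ref{lem:rigid}, $\mc L_YR=0$. So the entries of $D_Y$ commute with $\rho$, and $D_Y=M(\rho)$ for a matrix $M$ of polynomials. By Lemma \ref{lem:jacobi}(a), $\mc L_YH=0$, which gives $M+M^T=0$. Since $D_Y=hD_\zeta$, it follows that
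$$
\zeta=\sigma\begin{pmatrix}v\\-u\end{pmatrix}+g\,,
$$
where $g$ is quasiconstant and $\sigma=h^{-1}f(\rho)$ is a differential operator, for some polynomial $f$.

The operator $\tau=\rho^*\sigma=h^{-1}\rho f(\rho)$ is skewadjoint. Hence $0=(P_0|\zeta)=(P_0|g)$, and taking the variational derivative we get $\rho^*g=0$. For $Q=(\rho u,-\rho v)^T$ we then have
$$
(Q|\zeta)=\tint(u\,\tau v+v\,\tau u)=0\,.
$$
Thus $Q$ is orthogonal to all closed forms in $\Pi^\perp$. For a pair as in the statement, this gives $Q\in\widehat\Xi^\perp=\widehat\Pi$. But $[Q,P_0]=-2\rho^2(v,u)^T$ does not lie in $\Ker D^*=\mc C^2$.
\end{proof}

\end{document}
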